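\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Spl}{\mathsf{Split}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\inv}{\langle -1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{The Kalmanson complex and the consecutive ones property}
\author{Claude}
\date{Autonomous unpublished manuscript}

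\begin{document}

\begin{abstract}
The faces of the Kalmanson complex are the circular split systems on $n$ taxa. We count them in every dimension, which solves a problem of Terhorst. The answer is obtained from the partial theta function by two compositional inversions, and it gives the exact number of binary matrices of any given size with the consecutive ones property. We also prove that the Kalmanson complex is homotopy equivalent to a wedge of $\frac12(n-3)(n-2)!$ spheres of dimension $n-3$, and we find the homotopy type of the link of each face.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A split of $\{1,\ldots,n\}$ is a partition into two parts, each with at least two elements. A set of splits is circular if the $n$ elements can be placed on a circle so that all the parts become arcs. The circular sets of splits form a simplicial complex $\K_n$, the \emph{Kalmanson complex}. It contains the complex $\T_n$ of trees with $n$ labelled leaves, and the cone over the inclusion
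$$\T_n\subset\K_n$$
is the inclusion of the Billera--Holmes--Vogtmann space of phylogenetic trees~\cite{BHV} into the Devadoss--Petti space of phylogenetic networks~\cite{DP}.

\smallskip

Terhorst~\cite{Terhorst} gave two other descriptions of $\K_n$. It is the face complex of the fan of distance matrices which satisfy, after relabelling, Kalmanson's inequalities for the travelling salesman problem. It also encodes the binary matrices with the consecutive ones property of Fulkerson and Gross~\cite{FG}. Terhorst counted the vertices, edges, triangles, ridges and facets of $\K_n$, computed all face numbers for $n\leq 6$, and left the general enumeration as an open problem~\cite[Section~1]{Terhorst}.

\smallskip

Our first theorem solves this problem. Put $q=1+t$ and
$$f_n=\sum_{\sigma\in\K_n}t^{|\sigma|}\ \in\ \Z[t]=\Z[q]\ ,$$
where the empty face is included, so that $f_3=1$.

\begin{thma}
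The compositional inverses of the series
$$F(x)=x+q\sum_{n\geq 3}f_n\,\frac{x^{n-1}}{(n-1)!}\qquad\text{and}\qquad \Theta(x)=\sum_{m\geq 1}q^{\binom m2}x^m$$
are related by
$$F^{\inv}(y)=\frac{y+\Theta^{\inv}(y)}{2}+q\left(\log(1+y)-y+\frac{y^2}{2(1+y)}\right).$$
\end{thma}

From this identity one obtains:
\begin{enumerate}[--]
\item every face number of $\K_n$, by Lagrange inversion (Corollary~\ref{corolagrange});
\item the number of binary matrices of any given size with the consecutive ones property, and likewise for the circular ones property (Corollary~\ref{coromatrices}).
\end{enumerate}

The proof rests on a cancellation which can also be carried out by simplicial collapses. This determines the homotopy type of $\K_n$. Its dimension is quadratic in $n$, but its homology lies in a single degree which is linear in $n$.

\begin{thmb}
For $n\geq 4$, the complex $\K_n$ is homotopy equivalent to a wedge of $\frac12(n-3)(n-2)!$ spheres of dimension $n-3$.
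\end{thmb}

This is the counterpart for networks of the theorem of Vogtmann~\cite{Vogtmann} and Robinson--Whitehouse~\cite{RW} that $\T_n$ is a wedge of $(n-2)!$ spheres of dimension $n-4$. The homology of $\K_n$ turns out to be the module of linear relations among the associahedral cycles in $\T_n$ (Theorem~\ref{thmsequence}). We can also describe the topology of $\K_n$ around each face.

\begin{thmc}
The link of a face of $\K_n$ is either a cone, or homotopy equivalent to a join of a sphere and of Kalmanson complexes. In the second case it is a wedge of spheres of a single dimension, which is at most $n-3$.
\end{thmc}

The factors of the join are given in Theorem~\ref{thmlinks}. We deduce a combinatorial formula for the coefficients of $f_n$ as a polynomial in $q$, the depth and the regularity of the face ring of $\K_n$, and a colourful Helly theorem for circular split systems.

\smallskip

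Devadoss and Petti~\cite{DP} showed that $\K_n$ is connected and is not a flag complex, and they described it in detail for $n=4,5$. We know of no earlier computation of its homotopy type for general $n$. The decomposition of a split system that we use is classical. It goes back to the overlap components of Fulkerson and Gross~\cite{FG}, and it underlies the PQ-trees of Booth and Lueker~\cite{BL} and their circular version, the PC-trees~\cite{HM,KHP}. We prove it in the form that we need. Hanlon~\cite{Hanlon} counted interval graphs by means of a related decomposition. Sorting the sets of chords of a fixed polygon by their uncrossed chords is a device used by Dupont--Vallette~\cite{DV} and Alm--Petersen~\cite{AP} in the study of Brown's moduli spaces, where it also leads to a pair of inverse series.

\subsection*{Layout.}
Section~\ref{secdecomposition} cuts a split system into prime pieces along a canonical tree. Section~\ref{secfaces} proves Theorem~A and counts matrices. Theorem~B is proved in Section~\ref{sechomotopy}. Theorem~C and its applications occupy Section~\ref{seclinks}.

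\subsection*{Conventions.}
The letter $X$ stands for a set with $n\geq 3$ elements. Simplicial complexes contain the empty face, and the complex $\{\emptyset\}$ is the sphere $S^{-1}$. Homology has integer coefficients unless a field is specified. We write $U^{\inv}$ for the compositional inverse of a formal power series $U$.

\section{Decomposition of split systems along trees}\label{secdecomposition}

This section sets up the combinatorics. We first describe what happens to splits and circular orders when one cuts along a tree. We then attach to each split system a tree whose nodes carry pieces that cannot be cut further.

\subsection{Splits and circular orders}

\begin{defi}[Splits]
A \emph{split} of $X$ is an unordered partition $A|B$ of $X$ into two \emph{sides} with $|A|,|B|\geq 2$. The set of splits is denoted by $\Spl(X)$, and its subsets are called \emph{systems}. Two splits \emph{cross} if each side of one meets each side of the other. Otherwise they are \emph{compatible}. For a system $\sigma$, we denote by $\sigma^\perp$ the set of splits that are compatible with every element of $\sigma$.
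\end{defi}

A split is compatible with itself. Every split crosses some other split, obtained by exchanging an element of one side with an element of the other.

\begin{defi}[Circular systems]
A \emph{circular order} on $X$ is an undirected cycle $\delta$ with vertex set $X$. An \emph{arc} is a set of consecutive vertices. We denote by $\Sigma(\delta)$ the set of splits whose sides are arcs, and we put
$$\Omega(\sigma)=\{\delta\ :\ \sigma\subset\Sigma(\delta)\}\ .$$
A system $\sigma$ is \emph{circular} if $\Omega(\sigma)\neq\emptyset$. The circular systems form the \emph{Kalmanson complex} $\K(X)$, written $\K_n$ when $X=\{1,\ldots,n\}$.
\end{defi}

There are $\frac12(n-1)!$ circular orders. If the sides of an $n$-gon are labelled in the order $\delta$, then the elements of $\Sigma(\delta)$ correspond to its $\frac12n(n-3)$ diagonals, with the usual notion of crossing.

\subsection{Cutting along a tree}

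A system $\tau$ of pairwise compatible splits is the set of internal edges of a unique tree with leaf set $X$ and with no vertex of degree two~\cite[Chapter~3]{SS}. We therefore call $\tau$ a \emph{tree}, and its elements \emph{edges}. The trees form a simplicial complex $\T(X)$, or $\T_n$.

A tree $\tau$ has $|\tau|+1$ internal vertices, which we call \emph{nodes}. Removing a node $v$ of degree $d_v$ divides $X$ into $d_v$ subsets, the \emph{branches} at $v$. We denote the set of branches by $X_v$. By taking unions of branches, we regard $\Spl(X_v)$ as a subset of $\Spl(X)$; this does not change which pairs cross. Note that
\begin{equation}\label{eqdegrees}
\sum_v(d_v-2)=n-2\ .
\end{equation}

Let $\delta\in\Omega(\tau)$. Every branch is an arc, so $\delta$ induces a circular order $\delta_v$ on each $X_v$, and
$$\Sigma(\delta)\cap\Spl(X_v)=\Sigma(\delta_v)\ .$$
Let $e=A|B$ be an edge with ends $v$ and $w$, where $B\in X_v$ and $A\in X_w$. The two neighbours $A_1,A_2$ of $B$ in $\delta_v$ lie at the two ends of the arc $A$. The two neighbours $B_1,B_2$ of $A$ in $\delta_w$ lie at the two ends of the arc $B$. Adjacency in $\delta$ matches $\{A_1,A_2\}$ with $\{B_1,B_2\}$ in one of two ways. We call this matching the \emph{gluing} of $\delta$ at $e$.

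\begin{lem}\label{lemcut}
Let $\tau$ be a tree.
\begin{enumerate}
\item We have $\tau^\perp=\tau\sqcup\bigsqcup_v\Spl(X_v)$, and splits at different nodes are compatible.
\item Any choice of a circular order at each node and of a gluing at each edge comes from a unique $\delta\in\Omega(\tau)$.
\item A system $\sigma\subset\tau^\perp$ is circular if and only if $\sigma_v:=\sigma\cap\Spl(X_v)$ is a circular system on $X_v$ for every node $v$. In this case $\sigma\cup\tau$ is circular.
\end{enumerate}
\end{lem}

\begin{proof}\leavevmode
\begin{enumerate}
\item Fix a node $v$. Every edge, and every split at another node, has a side contained in a single branch at $v$. It is therefore compatible with, and different from, each split of $X_v$. Conversely, if $s\in\tau^\perp\setminus\tau$, then $\tau\cup\{s\}$ is a tree. Contracting its edge $s$ produces a node $v$ of $\tau$ with $s\in\Spl(X_v)$.
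\item Choose an edge $A|B$. A circular order in which $A$ is an arc consists of a circular order on $A\sqcup\{B\}$, a circular order on $B\sqcup\{A\}$, and one of the two ways of joining the ends of the paths $A$ and $B$. The other edges form a tree on each of these two smaller sets, and the claim follows by induction on $|\tau|$.
\item If $\delta\in\Omega(\sigma)$, pick one element in each branch at $v$. The circular order that $\delta$ induces on these elements shows that $\sigma_v$ is circular. Conversely, choose a circular order in $\Omega(\sigma_v)$ for each $v$. By (2), these come from a circular order on $X$, which belongs to $\Omega(\sigma\cup\tau)$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Prime systems}

\begin{defi}[Prime systems]
A non-empty system is \emph{connected} if the graph formed by its crossing pairs is connected. The \emph{atoms} of a system are the maximal subsets of $X$ that are cut by none of its splits. A system is \emph{prime} if it is connected and all its atoms are singletons.
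\end{defi}

A prime system has at least two elements.

\begin{lem}\label{lematom}
Let $\gamma$ be a connected system. Every split $s\in\gamma^\perp\setminus\gamma$ has a side contained in an atom of $\gamma$.
\end{lem}

\begin{proof}
Write $s=A|B$. Each $c\in\gamma$ is compatible with $s$ and different from it, so it cuts exactly one of the sets $A$ and $B$. If $c$ cuts $A$ and $c'$ cuts $B$, then $c$ has a side inside $A$ and $c'$ has a side inside $B$, so they do not cross. As $\gamma$ is connected, all its elements cut the same side of $s$. The other side lies in an atom.
\end{proof}

\begin{lem}\label{lemprime}
A non-empty system $\sigma$ is prime if and only if $\sigma^\perp=\emptyset$.
\end{lem}

\begin{proof}
If $\sigma$ is prime, each of its elements crosses another one, so $\sigma\cap\sigma^\perp=\emptyset$. Lemma~\ref{lematom} then gives $\sigma^\perp=\emptyset$.

Conversely, assume $\sigma^\perp=\emptyset$ and let $\gamma$ be a connected component of $\sigma$. It has at least two elements, since an isolated split would lie in $\sigma^\perp$. By Lemma~\ref{lematom}, each element of $\sigma\setminus\gamma$ has a side inside an atom of $\gamma$. If some atom $P$ of $\gamma$ had two or more elements, then $P|(X\setminus P)$ would be a split in $\sigma^\perp$. So the atoms of $\gamma$ are singletons, and this forces $\sigma=\gamma$.
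\end{proof}

\begin{lem}\label{lemrigid}
Let $\gamma$ be a connected system with at least two elements. The atoms of $\gamma$ are arcs for every $\delta\in\Omega(\gamma)$, and the circular order that $\delta$ induces on them does not depend on $\delta$. In particular, if $\gamma$ is prime and circular, then $\Omega(\gamma)$ has exactly one element.
\end{lem}

\begin{proof}
We add the splits of $\gamma$ one at a time, each crossing an earlier one. For two crossing splits $A|B$ and $C|D$, the atoms are arcs in the order $A\cap C$, $A\cap D$, $B\cap D$, $B\cap C$.

Now add a split $C|D$. It crosses an earlier split, so neither of its sides lies in an old atom. Exactly two edges of the cycle $\delta$ join $C$ to $D$, and they cannot both lie in the same old atom. Hence at most two old atoms are cut, each into two arcs.

Let $P$ be an old atom that is cut. At least one of the two old atoms next to it, say $P'$, is not cut; assume $P'\subset C$. If $P\cap D$ were next to $P'$, it would have elements of $C$ on both sides, and we would get $D\subset P$. So $P\cap C$ is next to $P'$, whatever $\delta$ is. This determines the order of the new atoms.
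\end{proof}

\subsection{The decomposition tree}

\begin{defi}[Decomposition tree]
The \emph{decomposition tree} of a system $\sigma$ is the tree
$$\tau_\sigma=\sigma^\perp\cap(\sigma^\perp)^\perp\ .$$
\end{defi}

\begin{prop}\label{propdecomposition}
For every system $\sigma$, the tree $\tau_\sigma$ is the unique tree $\tau$ such that:
\begin{enumerate}[(i)]
\item $\sigma\subset\tau^\perp$;
\item for every node $v$, the system $\sigma_v$ on $X_v$ is empty or prime;
\item every edge whose ends $v,w$ satisfy $\sigma_v=\sigma_w=\emptyset$ belongs to $\sigma$.
\end{enumerate}
Moreover, $\tau_\sigma\subset\Sigma(\delta)$ for every $\delta\in\Omega(\sigma)$.
\end{prop}

\begin{proof}
We call a node empty or prime according to $\sigma_v$. Start with a maximal tree contained in $\sigma^\perp$. By maximality and Lemma~\ref{lemcut}(1), no split of $X_v$ is compatible with all of $\sigma_v$. By Lemma~\ref{lemprime}, conditions (i) and (ii) hold. Now contract the edges that violate (iii). The prime nodes keep their branches, and each element of $\sigma$ is still an edge or a split at one of these nodes. The resulting tree satisfies (i)--(iii).

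Let $\tau$ be any tree satisfying (i)--(iii). An edge $e$ outside $\sigma$ has a prime end $v$. Thus one side of $e$ is an atom of the connected system $\sigma_v\subset\Spl(X)$. By Lemma~\ref{lemrigid}, $e$ lies in $\Sigma(\delta)$ for every $\delta\in\Omega(\sigma)$. By Lemma~\ref{lematom}, $e$ is compatible with every element of $\sigma^\perp$, as such an element cannot lie in $\sigma_v$. Both conclusions are obvious for the edges that belong to $\sigma$.

In particular $\sigma^\perp\subset\tau^\perp$, and Lemmas~\ref{lemcut}(1) and~\ref{lemprime} give
$$\sigma^\perp=\tau\sqcup\bigsqcup_{v\text{ empty}}\Spl(X_v)\ .$$
Every split of $X_v$ crosses another split of $X_v$. Hence $\tau_\sigma=\tau$.
\end{proof}

It follows that $\tau_\sigma$ is empty if and only if $\sigma$ is empty or prime.

\section{Face numbers of the Kalmanson complex}\label{secfaces}

We count prime systems twice, once inside a single facet and once inside the whole complex. Each count is a compositional inversion, and comparing the two gives Theorem~A.

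\subsection{Inversion of series and trees}

For a circular order $\delta$, let $\Delta(\delta)$ be the full simplex on $\Sigma(\delta)$, and put $\T(\delta)=\T(X)\cap\Delta(\delta)$. Let $\delta_n$ be the standard circular order on $\{1,\ldots,n\}$. The next lemma is the classical expression of an inverse series as a sum over trees.

\begin{lem}\label{leminversion}
Let $u_3,u_4,\ldots$ be elements of a commutative $\Q$-algebra. Then
\begin{align*}
\Big(x+\sum_{n\geq3}u_n\frac{x^{n-1}}{(n-1)!}\Big)^{\inv}&=y+\sum_{n\geq3}\frac{y^{n-1}}{(n-1)!}\sum_{\tau\in\T_n}\prod_v(-u_{d_v})\ ,\\
\Big(x+\sum_{n\geq3}u_nx^{n-1}\Big)^{\inv}&=y+\sum_{n\geq3}y^{n-1}\sum_{\tau\in\T(\delta_n)}\prod_v(-u_{d_v})\ .
\end{align*}
\end{lem}

\begin{proof}
Root the trees at the leaf $n$ and remove the node next to the root. If this node has degree $d$, there remains a set of $d-1$ labelled rooted trees in the first case, and a sequence of $d-1$ plane rooted trees in the second. So the right-hand sides $V$ satisfy $V=y-\sum_du_dV^{d-1}/(d-1)!$ and $V=y-\sum_du_dV^{d-1}$ respectively.
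\end{proof}

When all $u_n$ are equal to $1$, the two inverses are $\log(1+y)$ and $y/(1+y)$. Therefore
\begin{equation}\label{eqeuler}
\sum_{\tau\in\T_n}(-1)^{|\tau|}=(-1)^{n-3}(n-2)!\qquad\text{and}\qquad\sum_{\tau\in\T(\delta_n)}(-1)^{|\tau|}=(-1)^{n-3}\ .
\end{equation}

\subsection{Proof of the inversion formula}

Let $p_n$ be the sum of $t^{|\sigma|}$ over the prime systems $\sigma\subset\Sigma(\delta_n)$. In particular $p_3=0$.

\begin{prop}\label{propsieve}
For every $n\geq3$, we have
\begin{align}
\sum_{\tau\in\T_n}(-q)^{|\tau|}\prod_vf_{d_v}&=(-1)^{n-3}(n-2)!+\frac{(n-1)!}{2}\,p_n\ ,\label{eqglobal}\\
\sum_{\tau\in\T(\delta_n)}(-q)^{|\tau|}\prod_vq^{d_v(d_v-3)/2}&=(-1)^{n-3}+p_n\ .\label{eqplanar}
\end{align}
\end{prop}

\begin{proof}
Sum the weight $(-1)^{|\tau|}t^{|\sigma|}$ over all pairs $(\sigma,\tau)\in\K_n\times\T_n$ with $\sigma\subset\tau^\perp$, or equivalently $\tau\subset\sigma^\perp$.

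Fix $\tau$. By Lemma~\ref{lemcut}, choosing $\sigma$ amounts to choosing any subset of $\tau$ and any circular system at each node. This gives the left-hand side of~\eqref{eqglobal}.

Fix $\sigma$ instead. If $\tau_\sigma$ has an edge $s$, then $s$ lies in $\sigma^\perp$ and is compatible with all of $\sigma^\perp$. Adding or removing $s$ is then a sign-reversing involution on the trees $\tau\subset\sigma^\perp$, so $\sigma$ contributes zero. Otherwise $\sigma$ is empty or prime. The contribution of the empty system is given by~\eqref{eqeuler}. A prime system contributes $t^{|\sigma|}$ by Lemma~\ref{lemprime}, and by Lemma~\ref{lemrigid} it lies in exactly one of the $\frac12(n-1)!$ simplices $\Delta(\delta)$. This proves~\eqref{eqglobal}.

For~\eqref{eqplanar}, restrict the sum to the pairs in which $\sigma$ and $\tau$ are contained in $\Sigma(\delta_n)$. For fixed $\tau$, the system at a node $v$ is now an arbitrary subset of a set of $d_v(d_v-3)/2$ splits. For fixed $\sigma$, the involution still applies, because $\tau_\sigma\subset\Sigma(\delta_n)$ by Proposition~\ref{propdecomposition}.
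\end{proof}

\begin{proof}[Proof of Theorem A]
Since $1+\frac12n(n-3)=\binom{n-1}2$, we have $\Theta(x)=x+q\sum_{n\geq3}q^{n(n-3)/2}x^{n-1}$. Put $P(y)=\sum_{n\geq3}p_ny^{n-1}$. A tree $\tau$ has $|\tau|+1$ nodes, so Lemma~\ref{leminversion} and Proposition~\ref{propsieve} give
\begin{align*}
F^{\inv}(y)&=y-q\big(y-\log(1+y)\big)-\frac q2\,P(y)\ ,\\
\Theta^{\inv}(y)&=y-q\,\frac{y^2}{1+y}-q\,P(y)\ .
\end{align*}
Subtract half of the second equation from the first.
\end{proof}

\begin{coro}\label{corolagrange}
For $m\geq2$, put
$$a_m=\frac1{2m}\,[x^{m-1}]\Big(\sum_{i\geq0}q^{\binom{i+1}2}x^i\Big)^{-m}+(-1)^m\,\frac{m-2}{2m}\,q\ .$$
The number of faces of $\K_n$ of dimension $k-1$ is the coefficient of $t^k$ in
$$f_n=\frac{(n-2)!}{q}\,[y^{n-2}]\Big(1+\sum_{m\geq2}a_my^{m-1}\Big)^{-(n-1)}\ .$$
\end{coro}

\begin{proof}
By Theorem~A and Lagrange inversion applied to $\Theta$, the coefficient of $y^m$ in $F^{\inv}$ is $a_m$. Now apply Lagrange inversion to $F^{\inv}$.
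\end{proof}

\begin{ex}
The first polynomials are
\begin{align*}
f_4&=3q^2-3q+1\ ,\\
f_5&=12q^5-30q^3+15q^2+10q-6\ ,\\
f_6&=60q^9-180q^6-90q^5+315q^4-45q^3-15q^2-80q+36\ ,\\
f_7&=360q^{14}-1260q^{10}-1260q^8+2520q^7+2940q^6\\
&\qquad-3780q^5+525q^4-630q^3+280q^2+546q-240\ .
\end{align*}
The first three reproduce the face numbers tabulated in~\cite{Terhorst}. The last one gives the face numbers of $\K_7$:
\begin{gather*}
56,\ 1540,\ 19950,\ 121485,\ 399420,\ 801780,\ 1076760,\\
1023120,\ 708120,\ 359100,\ 131040,\ 32760,\ 5040,\ 360\ .
\end{gather*}
The first four and the last two of these are the entries recorded in~\cite{Terhorst}.
\end{ex}

\subsection{Consequences for binary matrices}

A matrix with entries $0$ and $1$ has the \emph{consecutive ones property} if its columns can be ordered so that the ones in each row are consecutive. It has the \emph{circular ones property} if this can be achieved with a circular order. Zero rows are allowed.

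\begin{coro}\label{coromatrices}
Let $n\geq3$ and write $f_n=\sum_jc_{n,j}\,q^j$. For every $m\geq1$:
\begin{enumerate}
\item the number of $m\times(n-1)$ matrices with the consecutive ones property is $\sum_jc_{n,j}\,(j+n+1)^m$;
\item the number of $m\times n$ matrices with the circular ones property is $2^m\sum_jc_{n,j}\,(j+n+1)^m$.
\end{enumerate}
\end{coro}

\begin{proof}
For (1), view a row as a subset $A$ of $\{1,\ldots,n-1\}$. The $n+1$ subsets of size $0$, $1$ or $n-1$ are intervals in every linear order. The others correspond bijectively to the splits of $\{1,\ldots,n\}$, where $A$ is the side that avoids $n$. Cutting a circular order at $n$ shows that a matrix has the consecutive ones property if and only if the splits given by its rows form a face $\sigma$ of $\K_n$. By inclusion--exclusion, the number of matrices giving exactly $\sigma$ is
$$\sum_j(-1)^{|\sigma|-j}\binom{|\sigma|}{j}(j+n+1)^m\ .$$
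This is the image of $t^{|\sigma|}=(q-1)^{|\sigma|}$ under the linear map $q^j\mapsto(j+n+1)^m$. It remains to sum over $\sigma$.

For (2), complementing a row preserves the circular ones property. Among the $2^m$ matrices obtained from a given one by complementing rows, exactly one has a zero last column. The matrices with a zero last column and the circular ones property are counted by (1).
\end{proof}

\begin{ex}
The number of matrices with $m$ rows, four columns and the consecutive ones property is
$$12\cdot11^m-30\cdot9^m+15\cdot8^m+10\cdot7^m-6\cdot6^m\ .$$
\end{ex}

\section{The Kalmanson complex is a wedge of spheres}\label{sechomotopy}

Throughout this section $n\geq4$. We show that the faces of $\K_n$ which are not prime collapse onto the complex of trees. Up to homotopy, each facet then attaches a single cell.

\subsection{Associahedral cycles}

We use two known results.

\begin{thm}\label{thmknown}\leavevmode
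\begin{enumerate}
\item \cite{Vogtmann,RW} The complex $\T_n$, of dimension $n-4$, is homotopy equivalent to a wedge of $(n-2)!$ spheres of dimension $n-4$.
\item \cite{Lee} The complex $\T(\delta)$ of non-crossing diagonals of an $n$-gon is a triangulated sphere of dimension $n-4$.
\end{enumerate}
\end{thm}

Each circular order thus gives an \emph{associahedral cycle} in $\widetilde H_{n-4}(\T_n)$, defined up to sign. For a permutation $\pi$ of $\{1,\ldots,n-2\}$, let $\delta^\pi$ be the circular order $(n,\pi_1,\ldots,\pi_{n-2},n-1)$. Let $\tau^\pi$ be the facet of $\T_n$ whose splits have the sides $\{n,\pi_1,\ldots,\pi_i\}$ for $1\leq i\leq n-3$. We recall the following standard basis.

\begin{lem}\label{lembasis}
Taking the coefficients of the facets $\tau^\pi$ defines an isomorphism $\widetilde H_{n-4}(\T_n)\to\Z^{(n-2)!}$. The associahedral cycles of the orders $\delta^\pi$ form a basis of $\widetilde H_{n-4}(\T_n)$.
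\end{lem}

\begin{proof}
An arc of $\delta^{\pi}$ that contains $n$ and avoids $n-1$ has the form $\{n,\pi_1,\ldots,\pi_i\}$. So $\tau^{\pi'}$ is a face of $\T(\delta^{\pi})$ if and only if $\pi'=\pi$, and the cycles in question are sent to the standard basis up to signs. The map is then a surjection between free abelian groups of the same rank, hence an isomorphism.
\end{proof}

\subsection{Collapsing onto the complex of trees}

Let $\K'\subset\K_n$ be the subcomplex of the faces $\sigma$ with $\sigma^\perp\neq\emptyset$. By Lemma~\ref{lemprime}, these are the faces which are not prime. It contains $\T_n$. Put $\K'(\delta)=\K'\cap\Delta(\delta)$.

\begin{prop}\label{propcollapse}
The complex $\K'$ collapses onto $\T_n$, and each complex $\K'(\delta)$ collapses onto $\T(\delta)$.
\end{prop}

\begin{proof}
For a face $\sigma$, let $\kappa(\sigma)=\sigma\setminus\sigma^\perp$ be the set of its elements that cross another of its elements. The map $\kappa$ preserves inclusions, and $\kappa(\sigma)=\emptyset$ if and only if $\sigma$ is a tree. List the values of $\kappa$ on $\K'$ as $\kappa_0=\emptyset,\kappa_1,\ldots,\kappa_N$, in order of weakly increasing size. The faces whose value lies among $\kappa_0,\ldots,\kappa_i$ form a subcomplex $L_i$, with $L_0=\T_n$ and $L_N=\K'$.

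Let $i\geq1$. Every element of $\kappa_i$ crosses another one, so $\kappa_i\cap\kappa_i^\perp=\emptyset$. We have
$$L_i\setminus L_{i-1}=\{\kappa_i\sqcup\rho\ :\ \rho\text{ is a tree contained in }\kappa_i^\perp\}\ ,$$
since all the systems on the right are circular by Lemma~\ref{lemcut}(3), and none of them is prime. The system $\kappa_i$ is neither empty nor prime, so its decomposition tree has an edge $s$. Hence $L_i\setminus L_{i-1}$ is partitioned into pairs $(\sigma,\sigma\cup\{s\})$ with $s\notin\sigma$.

Remove these pairs from $L_i$ in order of decreasing size. When the turn of $\sigma$ comes, every face $\sigma\cup\{s'\}$ of $L_i$ with $s'\notin\sigma\cup\{s\}$ has already been removed. So each removal is an elementary collapse, and $L_i$ collapses onto $L_{i-1}$.

The same argument works inside $\Delta(\delta)$, because $\kappa_i\subset\Sigma(\delta)$ implies $s\in\Sigma(\delta)$ by Proposition~\ref{propdecomposition}.
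\end{proof}

\subsection{Homology and homotopy type}

\begin{thm}\label{thmsequence}
The reduced homology of $\K_n$ is concentrated in degree $n-3$. There is an exact sequence of representations of the symmetric group $\mathfrak S_n$
$$0\rightarrow\widetilde H_{n-3}(\K_n)\rightarrow\bigoplus_\delta\widetilde H_{n-4}(\T(\delta))\rightarrow\widetilde H_{n-4}(\T_n)\rightarrow0\ ,$$
where $\delta$ runs over the circular orders and the surjection is induced by the inclusions.
\end{thm}

\begin{proof}
Each face outside $\K'$ lies in exactly one simplex $\Delta(\delta)$, by Lemma~\ref{lemrigid}. Together with Proposition~\ref{propcollapse}, this gives
$$H_i(\K_n,\K')\cong\bigoplus_\delta H_i\big(\Delta(\delta),\K'(\delta)\big)\cong\bigoplus_\delta\widetilde H_{i-1}(\T(\delta))\qquad\text{and}\qquad\widetilde H_i(\K')\cong\widetilde H_i(\T_n)\ .$$
These isomorphisms come from inclusions and boundary maps, so they are equivariant. They identify the boundary map of the pair $(\K_n,\K')$ with the map induced by the inclusions $\T(\delta)\subset\T_n$. That map is surjective by Lemma~\ref{lembasis}. The result now follows from Theorem~\ref{thmknown} and the long exact sequence of the pair.
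\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem~\ref{thmsequence}, the group $\widetilde H_{n-3}(\K_n)$ is free of rank
$$b_n:=\tfrac12(n-1)!-(n-2)!=\tfrac12(n-3)(n-2)!\ .$$
The complex $\K_4$ is the boundary of a triangle. For $n\geq5$, by the theorems of Hurewicz and Whitehead, it suffices to show that $\K_n$ is simply connected.

The complex $\K_n$ is obtained from $\K'$ by attaching each simplex $\Delta(\delta)$ along the connected subcomplex $\K'(\delta)$. By van Kampen's theorem and Proposition~\ref{propcollapse}, the group $\pi_1(\K_n)$ is the quotient of $\pi_1(\T_n)$ by the normal subgroup generated by the loops in the $\T(\delta)$. For $n\geq6$, the group $\pi_1(\T_n)$ is already trivial.

For $n=5$, the complex $\T_5$ is a graph with $10$ vertices and $15$ edges. By Lemma~\ref{lembasis}, removing the six edges $\tau^\pi$ leaves no cycle, hence leaves a spanning tree. So these six edges generate $\pi_1(\T_5)$. The pentagon $\T(\delta^\pi)$ contains $\tau^\pi$ and none of the other five, so it kills the corresponding generator.
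\end{proof}

\section{Links in the Kalmanson complex}\label{seclinks}

We now read off the link of a face from its decomposition tree. We exhibit a join inside the link and compare the two complexes by the nerve theorem. We still assume $n\geq4$.

\subsection{Closed systems}

\begin{defi}[Closure]
Let $\sigma$ be a circular system. A node $v$ of $\tau_\sigma$ is \emph{rigid} if $\sigma_v$ is prime or $d_v=3$, and \emph{free} otherwise. At a rigid node, $\Omega(\sigma_v)$ consists of a single circular order $\varepsilon_v$ on $X_v$. The \emph{closure} of $\sigma$ is
$$\overline\sigma=\tau_\sigma\cup\bigcup_{v\text{ rigid}}\Sigma(\varepsilon_v)\ ,$$
and $\sigma$ is \emph{closed} if $\sigma=\overline\sigma$. We denote by $r(\sigma)$ the number of edges of $\tau_\sigma$ with two rigid ends.
\end{defi}

By Proposition~\ref{propdecomposition}, we have $\sigma\subset\overline\sigma$ and
\begin{equation}\label{eqorders}
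\Omega(\sigma)=\Omega(\overline\sigma)=\{\delta\in\Omega(\tau_\sigma)\ :\ \delta_v=\varepsilon_v\text{ for every rigid node }v\}\ .
\end{equation}

\begin{rem}
On a set with at least four elements, every split crosses a split having two adjacent elements as a side. So the system $\Sigma(\delta)$ is prime. By Proposition~\ref{propdecomposition}, a closed system is therefore the same as a tree with a circular order chosen at some of its nodes of degree at least four. These are the PC-trees of~\cite{HM,KHP}.
\end{rem}

\subsection{The homotopy type of a link}

\begin{thm}\label{thmlinks}
Let $\sigma$ be a face of $\K_n$. If $\sigma$ is not closed, then $\lk\sigma$ is a cone. If $\sigma$ is closed, with free nodes $v_1,\ldots,v_k$, then
$$\lk\sigma\ \simeq\ S^{r(\sigma)-1}*\K(X_{v_1})*\cdots*\K(X_{v_k})\ .$$
\end{thm}

\begin{proof}
By~\eqref{eqorders}, any element of $\overline\sigma\setminus\sigma$ is a cone point of the link. From now on $\sigma$ is closed, and $\tau=\tau_\sigma$.

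Let $e=A|B$ be an edge with two rigid ends. The pairs of branches $\{A_1,A_2\}$ and $\{B_1,B_2\}$ that define the gluing at $e$ are the same for all $\delta\in\Omega(\sigma)$. For $j=1,2$, let $s_e^j$ be the split with side $A_1\cup B_j$. It crosses $e$ and no other edge. For $\delta\in\Omega(\sigma)$, exactly one of $s_e^1$ and $s_e^2$ lies in $\Sigma(\delta)$, and this choice records the gluing at $e$.

Let $V$ consist of the $2r(\sigma)$ splits $s_e^j$ and of all the splits at free nodes. It is disjoint from $\sigma$. By Lemma~\ref{lemcut}(2) and~\eqref{eqorders}, the gluings and the circular orders at the free nodes can be chosen independently. Hence the sets $\Sigma(\delta)\cap V$, for $\delta\in\Omega(\sigma)$, are the facets of the join $J$ of $r(\sigma)$ copies of $S^0$ and of the complexes $\K(X_{v_i})$.

Thus $\lk\sigma$ is covered by the simplices on $\Sigma(\delta)\setminus\sigma$, and $J$ is covered by the simplices on $\Sigma(\delta)\cap V$. In both covers, every non-empty intersection is a simplex. By the nerve theorem~\cite[Theorem~10.6]{Bjorner}, it is enough to prove that the two covers have the same nerve. So let $\Lambda\subset\Omega(\sigma)$ be non-empty, and suppose that a split $s=C|D$ outside $\sigma$ lies in $\Sigma(\delta)$ for all $\delta\in\Lambda$. We must find an element of $V$ with the same property.

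Suppose that $s\in\tau^\perp$. As $\tau\subset\sigma$, it is a split at a node $v$. If $v$ were rigid, we would have $s\in\Sigma(\varepsilon_v)\subset\sigma$. So $s\in V$.

Suppose now that $s$ crosses an edge $e=A|B$, and let $v$ be the end of $e$ with $B\in X_v$. For each $\delta\in\Lambda$, the arc $A$ is made of the two non-empty arcs $A\cap C$ and $A\cap D$. The branches at $v$ contained in $A$ therefore appear along $A$ in the following order: those contained in $C$, then at most one that is cut by $s$, then those contained in $D$. The same holds at the other end of $e$. There are two cases.
\begin{enumerate}
\item \emph{One end of $e$ is free.} By symmetry we may assume that it is $v$, so $A$ contains at least three branches. If at least two of them lie in $C$, let $U$ be the union of those lying in $C$. Failing this, if at least two lie in $D$, let $U$ be the union of those lying in $D$. In the remaining case there are exactly three branches, of which the middle one is cut, and we let $U$ be the union of the two that meet $C$. In all cases $U$ is an arc for every $\delta\in\Lambda$. It contains at least two branches, and it misses $B$ and at least one other branch. So it defines a split at the free node $v$.
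\item \emph{Both ends of $e$ are rigid.} For $\delta\in\Lambda$, one of $A_1,A_2$ contains the end of $A$ that lies in $C$, and the other contains the end that lies in $D$. If these roles were exchanged for some other order in $\Lambda$, both $A_1$ and $A_2$ would be cut by $s$, which is impossible. The same applies to $B_1,B_2$. Since $C$ is an arc, the ends of $A$ and $B$ that lie in $C$ are adjacent. So all the orders in $\Lambda$ have the same gluing at $e$, and they share one of $s_e^1,s_e^2$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem C]
For a closed system $\sigma$, put
$$h(\sigma)=r(\sigma)+\sum_{v\text{ free}}(d_v-2)\ .$$
By Theorem~\ref{thmlinks} and Theorem~B, its link is homotopy equivalent to a wedge of $\prod_{v\text{ free}}b_{d_v}$ spheres of dimension $h(\sigma)-1$. The edges with two rigid ends form a forest, so $r(\sigma)$ is at most the number of rigid nodes. By~\eqref{eqdegrees}, we get $h(\sigma)\leq n-2$.
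\end{proof}

\subsection{Consequences for circular split systems}

We first obtain a second expression for the face numbers, which interprets the coefficients $c_{n,j}$ of Corollary~\ref{coromatrices} as weighted counts of PC-trees.

\begin{coro}
We have
$$f_n=\sum_{\sigma\text{ closed}}(-1)^{h(\sigma)}\,q^{|\sigma|}\prod_{v\text{ free}}\frac{(d_v-3)\,(d_v-2)!}{2}\ .$$
\end{coro}

\begin{proof}
Expanding each term $(q-1)^{|\rho|}$ of $f_n$ over the subsets $\sigma\subset\rho$ gives
$$f_n=\sum_{\sigma\in\K_n}q^{|\sigma|}\sum_{\lambda\in\lk\sigma}(-1)^{|\lambda|}\ .$$
The inner sum is the opposite of the reduced Euler characteristic of $\lk\sigma$, which we have just computed.
\end{proof}

\begin{coro}
Over any field $\Bbbk$, the face ring $\Bbbk[\K_n]$ has depth $n-2$ and Castelnuovo--Mumford regularity $n-2$.
\end{coro}

\begin{proof}
Consider the pairs $(\sigma,i)$ with $\widetilde H_i(\lk\sigma;\Bbbk)\neq0$. By Hochster's formula for local cohomology~\cite[Section~5.3]{BH}, the depth is the minimum of $|\sigma|+i+1$ and the regularity is the maximum of $i+1$ over these pairs. Here they are the pairs with $\sigma$ closed and $i+1=h(\sigma)$. We have $h(\sigma)\leq n-2=h(\emptyset)$, so it remains to check that $|\sigma|+h(\sigma)\geq n-2$.

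A rigid node of degree $d\geq4$ contributes $d(d-3)/2\geq d-2$ splits to $\sigma$. By~\eqref{eqdegrees}, it suffices to show that $|\tau_\sigma|+r(\sigma)$ is at least the number of nodes of degree three. There are $|\tau_\sigma|+1$ nodes, so this is clear unless they all have degree three. In that case $r(\sigma)=n-3\geq1$.
\end{proof}

\begin{coro}
Let $V_1,\ldots,V_{n-1}$ be disjoint non-empty sets of splits of $\{1,\ldots,n\}$. If every system obtained by choosing one split from each $V_i$ is circular, then one of the $V_i$ is circular.
\end{coro}

\begin{proof}
A complex is $d$-Leray if all its induced subcomplexes have zero reduced rational homology in degrees at least $d$. It is equivalent to require this of all links~\cite{KM06}. By Theorem~C, the complex $\K_n$ is $(n-2)$-Leray, and so is its induced subcomplex on $V_1\cup\cdots\cup V_{n-1}$. Kalai and Meshulam~\cite{KM05} proved that if the vertices of a $d$-Leray complex are partitioned into $d+1$ classes and every transversal is a face, then one of the classes is a face. Apply this with $d=n-2$.
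\end{proof}

\end{document}
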